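\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{proposition}[thr]{Proposition}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{conj}[thr]{Conjecture}
\DeclareMathOperator{\cp}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the minimum Mahler measure of capacity $1$ hedgehogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ittersum, Ringeling and Zudilin asked how small the Mahler measure of a union of $n$ radial segments of logarithmic capacity $1$ can be. We show that a minimizer has one long segment and $n-1$ segments of length $1$, whether the directions are prescribed or free. This settles the polynomial form of their question in every degree: their constant $C_n$ equals $T_n(2^{1/n})^{1/n}$, where $T_n$ is the Chebyshev polynomial. For free directions, equal angles are never optimal when $n\ge3$, and we determine the first two terms of the logarithm of the minimum as $n\to\infty$.
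\end{abstract}

\section{Introduction}

\subsection{Motivation}
Let $\beta_1,\dots,\beta_n$ be nonzero complex numbers with distinct arguments, and put
\[
K=\bigcup_{j=1}^n[0,\beta_j],\qquad M(K)=\prod_{j=1}^n\max\{1,|\beta_j|\}.
\]
The set $K$ is a \emph{hedgehog}, the segments are its \emph{spines}, and $M(K)$ is its \emph{Mahler measure}. We write $\cp K$ for logarithmic capacity.

In his proof of the Schinzel--Zassenhaus conjecture, Dimitrov~\cite{Dim} builds a hedgehog of capacity at least $1$ from the conjugates of an algebraic integer. He then applies Dubinin's inequality~\cite{Dub84}
\begin{equation}\label{eq:dubinin}
\cp K\le 4^{-1/n}\max_j|\beta_j|.
\end{equation}
In Lehmer's problem, the Mahler measure takes the place of the largest modulus. This led van Ittersum, Ringeling and Zudilin~\cite[Question~1]{IRZ} to ask for the minimum of $M(K)$ subject to $\cp K\ge1$.

They also gave the question a polynomial form. Let $Q$ be monic of degree $n$ with all zeros on the unit circle. The zeros cut the circle into $n$ closed arcs, some of which are points if there are multiple zeros. Let $m_1(Q),\dots,m_n(Q)$ be the maxima of $|Q|$ on these arcs. Then~\cite[Question~2]{IRZ} asks for
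\[
C_n=\min_Q\ \prod_{j=1}^n\max\{1,m_j(Q)\}^{1/n}.
\]

\subsection{Normalization and benchmark configurations}
For $t\ge1$ we define
\[
\mu_n(t)=\inf\{M(K):\ K\text{ has at most $n$ spines},\ \cp K\ge t\}.
\]
The regular star of capacity $1$, which gives equality in~\eqref{eq:dubinin}, has Mahler measure $4$. A better benchmark comes from the Chebyshev construction of~\cite{IRZ}. The formula
\begin{equation}\label{eq:cheb}
Q_{n,t}(e^{i\theta})=t^{-n/2}e^{in\theta/2}\,T_n\bigl(2^{1/n}\sqrt t\,\cos(\theta/2)\bigr)
\end{equation}
defines a monic polynomial of degree $n$ with simple zeros on the unit circle. One of its arc maxima is $t^{-n/2}T_n(2^{1/n}\sqrt t)$, and the others equal $t^{-n/2}$. By Lemma~\ref{lem:map} below, it corresponds to a hedgehog of capacity $t$ with equal angles, $n-1$ spines of length $1$, and one spine of length
\[
\rho_n(t)=T_n\bigl(2^{1/n}\sqrt t\bigr)^{2/n}.
\]
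We call this the \emph{Chebyshev hedgehog}. With $\nu=\sqrt{(\log4)/n}$, it satisfies~\cite[Theorem~2]{IRZ}
\begin{equation}\label{eq:bench}
\log\rho_n(1)=2\nu-\nu^2+O(\nu^3).
\end{equation}

\subsection{Background and challenges}
The main result of~\cite{IRZ} is the upper bound $C_n^2\le\rho_n(1)$, which shows that $\inf_n\mu_n(1)=1$. The lower bound recorded there is the one that follows from~\eqref{eq:dubinin}. Together they give
\[
\nu^2\le\log\mu_n(1)\le\log C_n^2\le 2\nu-\nu^2+O(\nu^3),
\]
which leaves even the order of magnitude undetermined. The authors of~\cite{IRZ} expect that all factors but one equal $1$ at the minimum. In their Section~4 they assume this and infer that $\inf_n\mu_n(t)\ge t+\sqrt{t^2-1}$.

Dubinin's dissymmetrization~\cite[Section~4.4]{Dub14} compares an arbitrary configuration with a rotationally symmetric one. Here the rotationally symmetric hedgehog is far from optimal, so a different argument is needed to decide how the length should be distributed. Ours rests on the concavity of sums of translates, a tool familiar from the minimax theorems of Fenton~\cite{Fen} and of Farkas, Nagy and R\'ev\'esz~\cite{FNR}.

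\subsection{Main contributions}
We start with a theorem on the shape of the extremal hedgehogs.

\begin{thr}\label{thr:structure}
Fix $n$ distinct rays from the origin, and let $K$ be a hedgehog contained in their union. Let $K_j$ have a spine of length $M(K)$ on the $j$th ray and a spine of length $1$ on each other ray. Then
\[
\cp K\le\max_j\cp K_j,
\]
and equality is possible only if $K$ is one of the $K_j$.
\end{thr}

Applied to equally spaced rays, this answers~\cite[Question~2]{IRZ}. It also proves the assumption made in~\cite[Section~4]{IRZ}.

\begin{thr}\label{thr:poly}
Let $t\ge1$, and let $Q$ be monic of degree $n\ge1$ with all zeros on the unit circle. Then
\[
\prod_{j=1}^n\max\{1,t^{n/2}m_j(Q)\}\ge T_n\bigl(2^{1/n}\sqrt t\bigr),
\]
with equality if and only if the zeros of $Q$ are a rotation of those of $Q_{n,t}$. In particular,
\[
C_n=T_n(2^{1/n})^{1/n}.
\]
\end{thr}

If the angles may vary, the Chebyshev hedgehog can be improved.

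\begin{thr}\label{thr:free}
For every $t\ge1$ we have $\mu_n(t)=\rho_n(t)$ if $n\le2$, and $\mu_n(t)<\rho_n(t)$ if $n\ge3$. Moreover, $\inf_n\mu_n(t)=(\sqrt t+\sqrt{t-1})^2$. As $n\to\infty$,
\begin{equation}\label{eq:main}
\log\mu_n(1)=2\sqrt{\frac{\log4}{n}}-\frac4\pi\cdot\frac{\log4}{n}+O\Bigl(\frac{\log n}{n^{3/2}}\Bigr).
\end{equation}
\end{thr}

Since $(\sqrt t+\sqrt{t-1})^2\ge t+\sqrt{t^2-1}$, the conditional bound of~\cite{IRZ} holds unconditionally. These results are analytic, and they do not improve the known bounds in Lehmer's problem itself.

\subsection{Organization and an open conjecture}
Theorem~\ref{thr:structure} is proved in Section~\ref{sec:structure}. Section~\ref{sec:equal} contains the proof of Theorem~\ref{thr:poly} and the exact assertions of Theorem~\ref{thr:free}. The expansion~\eqref{eq:main} follows from a construction in Section~\ref{sec:construction} and a matching bound in Section~\ref{sec:bound}. Two computations are left to Appendix~\ref{app}.

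We have no closed formula for $\mu_n(t)$ when $n\ge3$, and we leave the following open.

\begin{conj}
The hedgehog attaining $\mu_n(t)$ is unique up to rotation. In particular, it is symmetric about the line through its long spine.
\end{conj}

\subsection{Asymptotic notation}
The letter $C$ denotes a positive absolute constant that may change from line to line, and $f=O(g)$ means $|f|\le Cg$. No implied constant depends on the lengths or directions of the spines.

\section{On the structure of extremal hedgehogs}\label{sec:structure}

The complement of a hedgehog in the Riemann sphere is simply connected. By the Schwarz lemma, a proper inclusion between two such sets gives a strict inequality of capacities. By Carath\'eodory's kernel theorem, $\cp K$ is continuous in the tips $\beta_j$, also where spines merge.

We use the classical Schwarz--Christoffel description of the exterior conformal map. See~\cite[Section~2.2]{Pom} for starlike maps in general, and~\cite[Section~2]{IRZ}, where its use for hedgehogs is credited to Eremenko and Schmidt.

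\begin{lem}\label{lem:map}
Let $y_0<y_1<\dots<y_n=y_0+2\pi$, let $r_1,\dots,r_n>0$ have sum $1$, and let $\gamma\ne0$. Then
\[
F(z)=\gamma z\prod_{k=1}^n\bigl(1-e^{iy_k}/z\bigr)^{2r_k}
\]
maps $|z|>1$ conformally onto the complement of a hedgehog with $n$ spines and capacity $|\gamma|$. The arc from $e^{iy_{j-1}}$ to $e^{iy_j}$ is mapped onto the $j$th spine, and the angle from this spine to the next is $2\pi r_j$. Every hedgehog with $n$ spines arises in this way.
\end{lem}

Put $\ell(u)=\log|2\sin(u/2)|$. This function is even, and $\ell''<0$ off $2\pi\Z$. For a hedgehog $K$ as in Lemma~\ref{lem:map}, set
\[
U(\theta)=\sum_{k=1}^nr_k\,\ell(\theta-y_k).
\]
On $(y_{j-1},y_j)$ the function $U$ is strictly concave and tends to $-\infty$ at both ends. It therefore has a single critical point $x_j$ there, which is its maximum. Since $\log|F(e^{i\theta})|=\log\cp K+2U(\theta)$, the numbers $h_j=\log|\beta_j|$ satisfy
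\begin{equation}\label{eq:height}
h_j=\log\cp K+2U(x_j).
\end{equation}
The next lemma provides a second sum of translates in which the points $x_j$ and $y_k$ exchange roles.

\begin{lem}\label{lem:dual}
There are $a_1,\dots,a_n>0$ with sum $1$ such that $V(\theta)=\sum_ja_j\ell(\theta-x_j)$ satisfies $4U'V'=-1$. In particular, $V'(y_k)=0$ for every $k$.
\end{lem}

\begin{proof}
The rational function
\[
H(z)=\sum_{k=1}^nr_k\frac{e^{iy_k}+z}{e^{iy_k}-z}
\]
has degree $n$ and satisfies $H(e^{i\theta})=2iU'(\theta)$. Hence its zeros are the $n$ points $e^{ix_j}$, and they are simple. Partial fractions give
\[
\frac1{H(z)}=a_0+\sum_{j=1}^na_j\frac{e^{ix_j}+z}{e^{ix_j}-z}
\]
with complex coefficients. From $H(0)=1$ and $H(\infty)=-1$ we get $a_0=0$ and $\sum_{j\ge1}a_j=1$. On the unit circle the identity becomes $4U'V'=-1$. Letting $\theta\to x_j$ gives $a_j=-1/(4U''(x_j))>0$, and letting $\theta\to y_k$ gives $V'(y_k)=0$.
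\end{proof}

With these weights we can show that $\log\cp K$ is a convex function of $(h_1,\dots,h_n)$.

\begin{proposition}\label{prop:convex}
Let $K$ and $\widetilde K$ be hedgehogs with $n$ spines on the same $n$ rays, with logarithmic lengths $h_j$ and $\widetilde h_j$. Let $a_j$ be the weights of $K$ from Lemma~\ref{lem:dual}. Then
\[
\log\cp\widetilde K\ge\log\cp K+\sum_{j=1}^na_j(\widetilde h_j-h_j),
\]
with equality only if $\widetilde h_j-h_j$ does not depend on $j$.
\end{proposition}

\begin{proof}
On the open convex set
\[
\Omega=\{(p,q)\in\R^{2n}:\ p_1<q_1<p_2<\dots<p_n<q_n<p_1+2\pi\}
\]
consider
\[
\Phi_r(p,q)=\sum_{j,k=1}^na_jr_k\,\ell(p_j-q_k).
\]
No difference $p_j-q_k$ lies in $2\pi\Z$, so $\Phi_r$ is concave. Its Hessian vanishes only in the direction that translates all $2n$ variables together. At the point $(x,y)$ belonging to $K$,
\[
\frac{\partial\Phi_r}{\partial p_j}=a_jU'(x_j)=0,\qquad
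\frac{\partial\Phi_r}{\partial q_k}=r_kV'(y_k)=0.
\]
Thus $(x,y)$ maximizes $\Phi_r$, and every maximizer is a translate of it.

The hedgehog $\widetilde K$ has the same angles, and hence the same $r$. Let $(\widetilde x,\widetilde y)\in\Omega$ be its point. By~\eqref{eq:height},
\[
\sum_ja_j\widetilde h_j-\log\cp\widetilde K=2\Phi_r(\widetilde x,\widetilde y)
\le2\Phi_r(x,y)=\sum_ja_jh_j-\log\cp K.
\]
If equality holds, then $(\widetilde x,\widetilde y)$ is a translate of $(x,y)$. In that case~\eqref{eq:height} shows that $\widetilde h_j-h_j$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:structure}]
Let $K^+$ be the union of $K$ with the unit segments on all $n$ rays. Then $M(K^+)=M(K)$ and $\cp K\le\cp K^+$, with equality only if $K=K^+$. The logarithmic lengths $h_i$ of $K^+$ are nonnegative and have sum $h=\log M(K)$.

Let $a_j$ be the largest of the weights of $K^+$. Proposition~\ref{prop:convex} gives
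\[
\log\cp K_j-\log\cp K^+\ge a_jh-\sum_ia_ih_i=\sum_i(a_j-a_i)h_i\ge0.
\]
If $\cp K_j=\cp K^+$, the logarithmic lengths of these two hedgehogs differ by a constant. Both have sum $h$, so the constant is zero and $K^+=K_j$.
\end{proof}

We now allow the directions to vary. For $\rho\ge1$, let $\Gamma_n(\rho)$ be the largest capacity of a hedgehog with one spine of length $\rho$ and at most $n-1$ further spines, all of length $1$. The maximum exists by compactness.

\begin{cor}\label{cor:gamma}
For $t\ge1$, the number $\mu_n(t)$ is the unique solution $\rho>1$ of $\Gamma_n(\rho)=t$. The infimum defining it is attained. Every minimizer has capacity $t$, one spine of length $\mu_n(t)$, and exactly $n-1$ spines of length $1$.
\end{cor}

\begin{proof}
For $\rho<\rho'$, inclusion and scaling give $\Gamma_n(\rho)<\Gamma_n(\rho')\le(\rho'/\rho)\Gamma_n(\rho)$. Hence $\Gamma_n$ is continuous and strictly increasing. Also $\Gamma_n(1)<1$ and $\Gamma_n(\rho)\ge\rho/4$, so the equation has a unique solution $\rho$, and $\mu_n(t)\le\rho$.

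Suppose that $K$ has at most $n$ spines and $\cp K\ge t$. Choose $n$ rays whose union contains $K$. By Theorem~\ref{thr:structure},
\[
t\le\cp K\le\max_j\cp K_j\le\Gamma_n(M(K)).
\]
Thus $M(K)\ge\rho$. If $M(K)=\rho$, equality holds throughout, and $K$ is one of the $K_j$.
\end{proof}

Varying the angles gives one more necessary condition.

\begin{lem}\label{lem:angles}
If $K$ attains $\mu_n(t)$, then $V(y_1)=\dots=V(y_n)$.
\end{lem}

\begin{proof}
Keep the weights $a_j$ of $K$ fixed, and put $\Psi(s)=\sup_\Omega\Phi_s$ for $s$ near $r$. Once we fix $p_1=x_1$, the critical point $(x,y)$ of $\Phi_r$ is nondegenerate. By the implicit function theorem, $\Phi_s$ has a critical point that depends smoothly on $s$, and by concavity this point is a maximum. Hence $\Psi$ is differentiable at $r$, with $\partial\Psi/\partial s_k=V(y_k)$.

If these numbers are not all equal, there is a positive vector $s$ with sum $1$ such that $\Psi(s)<\Psi(r)$. Let $\widetilde K$ have the lengths of $K$ and the angles $2\pi s_k$. By~\eqref{eq:height},
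\[
\log\cp\widetilde K\ge\sum_ja_jh_j-2\Psi(s)>\sum_ja_jh_j-2\Psi(r)=\log\cp K.
\]
This contradicts $\cp K=\Gamma_n(\mu_n(t))$.
\end{proof}

\section{Hedgehogs with equal angles}\label{sec:equal}

\subsection{The extremal polynomial}

\begin{proof}[Proof of Theorem~\ref{thr:poly}]
Apply Lemma~\ref{lem:map} to the distinct zeros of $Q$, taking $\gamma=t$ and letting $nr_k$ be the multiplicities. The resulting hedgehog $K$ has capacity $t$. Its angles are multiples of $2\pi/n$, so it lies on $n$ equally spaced rays. Its spine lengths are the nonzero numbers among the $t\,m_j(Q)^{2/n}$. Therefore
\[
M(K)^{n/2}=\prod_{j=1}^n\max\{1,t^{n/2}m_j(Q)\}.
\]

Let $S(\rho)$ be a hedgehog with $n$ equally spaced spines of lengths $\rho,1,\dots,1$. Its capacity is strictly increasing in $\rho$. The case $Q=Q_{n,t}$ shows that $\cp S(\rho_n(t))=t$. For general $Q$, all the $K_j$ in Theorem~\ref{thr:structure} are rotations of $S(M(K))$. Hence $t\le\cp S(M(K))$, which means that $M(K)\ge\rho_n(t)$.

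If equality holds, then $K$ is a rotation of $S(\rho_n(t))$. The exterior conformal map is unique up to a rotation of its variable, and the zeros of $Q$ are the boundary points mapped to $0$. So they are a rotation of the zeros of $Q_{n,t}$. The converse follows from~\eqref{eq:cheb}.
\end{proof}

\subsection{Up to two spines}
For $n=1$ we have $\mu_1(t)=4t=\rho_1(t)$. A curve of length $l$ has capacity at most $l/4$, with equality for a segment~\cite[Theorem~5.3.2]{Ran}. Thus $\Gamma_2(\rho)=(\rho+1)/4$, and $\mu_2(t)=4t-1=\rho_2(t)$.

\subsection{Three or more spines}

\begin{proposition}\label{prop:strict}
If $n\ge3$ and $t\ge1$, then $\mu_n(t)<\rho_n(t)$.
\end{proposition}

\begin{proof}
We show that the Chebyshev hedgehog violates the condition in Lemma~\ref{lem:angles}. Put $b=2^{1/n}\sqrt t>1$, and define $\theta\in(0,2\pi)$ as a function of $\tau\in(0,\pi)$ by $b\cos(\theta/2)=\cos\tau$. Up to a constant, $U=\frac1n\log|\cos n\tau|$. The identity $4U'V'=-1$ then gives
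\[
\frac{dV}{d\tau}=f(\tau)\cot n\tau,\qquad
f(\tau)=\frac14\Bigl(\frac{d\theta}{d\tau}\Bigr)^2=\frac{\sin^2\tau}{b^2-1+\sin^2\tau}.
\]
Two consecutive zeros $y_1,y_2$ correspond to $\tau=\pi/(2n)$ and $\tau=3\pi/(2n)$. Between them, $V$ is a multiple of $\log|\tau-\pi/n|$ plus a smooth function. Taking the principal value at $\pi/n$, we get
\[
V(y_2)-V(y_1)=\int_0^{\pi/(2n)}\Bigl(f\bigl(\tfrac\pi n+u\bigr)-f\bigl(\tfrac\pi n-u\bigr)\Bigr)\cot nu\,du.
\]
The function $f$ is strictly increasing in $\sin^2\tau$, and for $n\ge3$ we have
\[
\sin^2\bigl(\tfrac\pi n+u\bigr)-\sin^2\bigl(\tfrac\pi n-u\bigr)=\sin\tfrac{2\pi}n\,\sin2u>0.
\]
Hence $V(y_2)>V(y_1)$.
\end{proof}

\subsection{The infimum over all $n$}\label{sec:inf}
For $h>0$ let $B_h=\{|z|\le1\}\cup[1,e^h]$. The map $z+1/z$ sends its complement onto the complement of $[-2,2\cosh h]$, so
\[
\cp B_h=\cosh^2(h/2).
\]
By inclusion, $\Gamma_n(e^h)\le\cosh^2(h/2)$. Corollary~\ref{cor:gamma} now gives $\mu_n(t)\ge(\sqrt t+\sqrt{t-1})^2$. On the other hand, $\mu_n(t)\le\rho_n(t)$, and $\rho_n(t)$ tends to this value because $T_n(\cosh u)=\cosh nu$.

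\section{A construction for free angles}\label{sec:construction}

From now on, $n\ge2$ and $h>0$. We consider hedgehogs $K$ made of $[0,e^h]$ and at most $n-1$ unit spines, and we measure their \emph{loss}
\[
L(K)=\log\cp B_h-\log\cp K.
\]
In the construction, the unit spines are equally spaced with respect to the equilibrium measure of $B_h$.

\subsection{A variational formula for the loss}
We need a standard form of Dirichlet's principle. Call a real function $w$ \emph{admissible} for $K$ if it is continuous on the Riemann sphere, belongs to $W^{1,2}$ there, and vanishes on $K$.

\begin{lem}\label{lem:dirichlet}
Let $K\subset B$ be nondegenerate plane continua with connected complements, and let $\sigma_B$ be the equilibrium measure of $B$. Then
\[
\log\frac{\cp B}{\cp K}=\max_wJ(w),\qquad
J(w)=2\int w\,d\sigma_B-\frac1{2\pi}\iint|\nabla w|^2,
\]
where $w$ ranges over the admissible functions. The maximum is attained at $w_K=G_K-G_B$, the difference of the Green functions with pole at infinity, each extended by zero. Both $\int w_K\,d\sigma_B$ and $\frac1{2\pi}\iint|\nabla w_K|^2$ equal the maximum.
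\end{lem}

\begin{proof}
The Green functions are continuous and the equilibrium measures have finite energy. So $w_K$ is admissible, and $-\Delta w_K=2\pi(\sigma_B-\sigma_K)$. Every admissible $w$ therefore satisfies $\iint\nabla w\cdot\nabla w_K=2\pi\int w\,d\sigma_B$. Since $w_K$ is harmonic outside $B$, we have $\int w_K\,d\sigma_B=w_K(\infty)=\log(\cp B/\cp K)$. Consequently
\[
J(w)=\log\frac{\cp B}{\cp K}-\frac1{2\pi}\iint|\nabla(w-w_K)|^2.\qedhere
\]
\end{proof}

\subsection{Adapted coordinates}
The relation
\[
z+z^{-1}+2=\cosh^2(h/2)\,(Z+Z^{-1}+2)
\]
maps the complement of $B_h$ conformally onto $|Z|>1$. Writing $Z=e^{Y+iX}$, we obtain coordinates $X\in\R/2\pi\Z$ and $Y>0$ outside $B_h$. On the boundary $Y=0$, the equilibrium measure is $dX/(2\pi)$.

The point $z=e^{i\varphi}$ with $0<\varphi<2\pi$ has the coordinate $X=X(\varphi)$ determined by
\begin{equation}\label{eq:X}
\cos(\varphi/2)=\cosh(h/2)\cos(X/2).
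\end{equation}
These values fill the interval $I=(X_0,2\pi-X_0)$, where $\cos(X_0/2)=1/\cosh(h/2)$. Its length is $2\pi\eta$, with
\[
\eta=\eta(h)=\frac2\pi\arcsin\frac1{\cosh(h/2)}.
\]
The other values of $X$ correspond to the two sides of $[1,e^h]$.

Regard $E=dX/d\varphi$ as a function of $X\in I$, and put $\kappa=(\log E)'$. Let $\delta=\delta(X)$ be the distance from $X$ to the nearer end of $I$. The following estimate is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:kappa}
We have $|\kappa|\le1/(2\delta)$ on $I$.
\end{lem}

Inside the unit disc we give $z=e^{s+i\varphi}$, where $s<0$ and $0<\varphi<2\pi$, the coordinates $X=X(\varphi)$ and $Y=Es$. The two coordinate systems agree along $I\times\{0\}$. The unit spines become half-lines $\{X_j\}\times(-\infty,0]$ with $X_j\in I$.

Let $W(X,Y)$ represent an admissible function $w$. Inside the disc,
\[
w_\varphi=E(W_X+\kappa YW_Y),\qquad w_s=EW_Y,\qquad d\varphi\,ds=E^{-2}\,dX\,dY.
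\]
As $w$ vanishes on the long spine, the functional for $B=B_h$ becomes
\begin{equation}\label{eq:J}
2\pi J(w)=2\int_IW(X,0)\,dX-\iint_{Y>0}|\nabla W|^2
-\iint_{I\times(-\infty,0)}\bigl((W_X+\kappa YW_Y)^2+W_Y^2\bigr).
\end{equation}

\subsection{The periodic profile}
Set $c=(\log4)/(2\pi)$, and for $d>0$ define
\[
v_d(X,Y)=\frac d{2\pi}\,G_{[0,1]}\bigl(e^{2\pi(Y+iX)/d}\bigr)-\max\{Y,0\}.
\]
This function is even and $d$-periodic in $X$. It vanishes on the half-lines $d\Z\times(-\infty,0]$, and $v_d+\max\{Y,0\}$ is harmonic off them. Lemma~\ref{lem:dirichlet}, applied to $[0,1]$ and the closed unit disc, gives
\begin{equation}\label{eq:cell}
\int_0^dv_d(X,0)\,dX=\iint_{[0,d]\times\R}|\nabla v_d|^2=cd^2.
\end{equation}
We also need pointwise bounds, which are verified in Appendix~\ref{app}.

\begin{lem}\label{lem:profile}
For $Y\ne0$,
\[
|\nabla v_d|\le C\sqrt{d/|Y|}\,e^{-|Y|/d},\qquad
|v_d-cd\,\mathbf 1_{Y>0}|\le Cd\,e^{-|Y|/d}.
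\]
If $|X-d/2|\le d/4$, then also $|\partial_Xv_d|\le Cd^{-1}|X-d/2|\,e^{-|Y|/d}$.
\end{lem}

In particular, uniformly in $X$,
\begin{equation}\label{eq:moments}
\int_\R|\nabla v_d|\,dY=O(d),\qquad
\int_\R|Y|^k|\nabla v_d|^2\,dY=O(d^{k+1})\quad(k=1,2).
\end{equation}

\subsection{The loss of the construction}

\begin{proposition}\label{prop:upper}
Put $d=2\pi\eta/(n-1)$, and let $K$ have its unit spines at $X_j=X_0+(j-\frac12)d$ for $1\le j\le n-1$. Then
\[
L(K)\le\frac{\eta^2\log4}{n}+O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $W$ represent the maximizer $w_K$, and put $u(X,Y)=v_d(X-X_1,Y)$ on $I\times\R$. Apply Green's identity on the rectangle $R_\varepsilon=\{\delta>\varepsilon,\ |Y|<1/\varepsilon\}$, cut along the spines and along $Y=0$.

The spines contribute nothing, because $W$ vanishes on them and $\nabla u$ has only inverse square root singularities at their tips. The outer sides contribute $o(1)$ as $\varepsilon\to0$. This follows from Lemma~\ref{lem:profile}, since $W$ is bounded and the ends of $I$ lie half a period from the nearest spine. Finally, $u_Y$ drops by $1$ across $Y=0$. Hence
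\begin{equation}\label{eq:green}
\int_IW(X,0)\,dX=\lim_{\varepsilon\to0}\iint_{R_\varepsilon}\nabla W\cdot\nabla u.
\end{equation}

For $Y>0$ we have $2\nabla W\cdot\nabla u-|\nabla W|^2\le|\nabla u|^2$. For $Y<0$ we write
\[
\nabla W\cdot\nabla u=(W_X+\kappa YW_Y)\,u_X+W_Y\,(u_Y-\kappa Yu_X)
\]
and use $2ab-a^2\le b^2$ on each product. Together with~\eqref{eq:J} and~\eqref{eq:green}, this gives
\[
2\pi L(K)\le\iint_{I\times\R}|\nabla u|^2
+\iint_{I\times(-\infty,0)}\bigl(2|\kappa Yu_Xu_Y|+\kappa^2Y^2u_X^2\bigr).
\]
The first integral is $(n-1)cd^2$ by~\eqref{eq:cell}.

We split the second integral at $\delta=d/4$. Where $\delta\le d/4$, Lemmas~\ref{lem:kappa} and~\ref{lem:profile} give $|\kappa Yu_X|\le C(|Y|/d)e^{-|Y|/d}$, so this part contributes $O(d^2)$. By Lemma~\ref{lem:kappa} and~\eqref{eq:moments}, the rest is at most
\[
C\int_{\delta\ge d/4}\Bigl(\frac{d^2}\delta+\frac{d^3}{\delta^2}\Bigr)dX=O(d^2\log n).
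\]
The result follows, since $(n-1)cd^2/(2\pi)=\eta^2(\log4)/(n-1)$ and $d=O(1/n)$.
\end{proof}

\section{A uniform lower bound for the loss}\label{sec:bound}

We now show that no placement of the unit spines has a smaller loss, up to the same error.

\subsection{Dissymmetrization}
The next lemma is Dubinin's dissymmetrization in the form we need. We include its short proof.

\begin{lem}[cf.~\cite{Dub84,Dub14}]\label{lem:dis}
Let a closed interval of length $nd$ be divided into $n$ subintervals. There is a continuous, piecewise linear map $D$ from the interval to $[0,d/2]$ with the following properties. Its slopes are $\pm1$, it vanishes at the ends of every subinterval, and it takes almost every value in $(0,d/2)$ exactly $2n$ times.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_n$ be the lengths of the subintervals. Where $g_j\le d$, let $D$ rise to $g_j/2$ and return to $0$. This leaves the values in $[g_j/2,d/2]$ unused. Counted with multiplicity, the unused intervals have total length $\sum_{g_j>d}(g_j-d)/2$. Cut them into finitely many pieces, and assign pieces of total length $(g_j-d)/2$ to each $j$ with $g_j>d$.

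On such a subinterval, let $D$ rise to $d/2$ and return to $0$, with one detour for each assigned piece $[\alpha,\beta]$: on first reaching $\beta$, it goes down to $\alpha$ and back. This path has length $g_j$, and the detours supply all the missing values.
\end{proof}

\subsection{The test function}

\begin{proposition}\label{prop:lower}
If $K$ consists of $[0,e^h]$ and at most $n-1$ unit spines, then
\[
L(K)\ge\frac{\eta^2\log4}{n}-O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Adding spines decreases the loss, so assume that there are exactly $n-1$ unit spines. They divide $I$ into $n$ subintervals. Put $d=2\pi\eta/n$, take $D$ from Lemma~\ref{lem:dis}, and set $u(X,Y)=v_d(D(X),Y)$. Then $u$ is continuous and vanishes on the unit spines. Since $|D'|=1$, it satisfies~\eqref{eq:moments} and the first two bounds of Lemma~\ref{lem:profile}. By~\eqref{eq:cell} and the evenness of $v_d$,
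\begin{equation}\label{eq:total}
\int_Iu(X,0)\,dX=\iint_{I\times\R}|\nabla u|^2=ncd^2.
\end{equation}

We still have to make the function vanish on the long spine. Let $\chi(X)$ be $0$ for $\delta\le d$, be $1$ for $\delta\ge2d$, and be linear in $\delta$ in between. Define
\[
W=\begin{cases}
\chi u,&Y\le0,\\
\chi\,(u-cd)+cd\,\chi\min\{1,\delta/Y\},&Y>0,
\end{cases}
\]
and put $W=0$ for $X\notin I$. This function is continuous, vanishes unless $X\in I$ and $\delta\ge d$, and tends to $0$ uniformly as $Y\to\pm\infty$. The estimates below show that it has finite energy. It therefore represents an admissible function $w$. We treat the parts of~\eqref{eq:J} in turn.

\smallskip\noindent\emph{The linear term.}
We have $W(X,0)=\chi u(X,0)$ and $u=O(d)$. Also $\chi=1$ outside a set of length at most $4d$. Hence
\[
\int_IW(X,0)\,dX=ncd^2+O(d^2).
\]

\smallskip\noindent\emph{The Dirichlet integral.}
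Write $\nabla W=\chi\nabla u+R$. The remainder $R$ vanishes for $\delta<d$. We have $|\chi'|\le1/d$, and $\chi'$ is supported where $d\le\delta\le2d$. Lemma~\ref{lem:profile} and direct differentiation therefore give
\[
|R|\le\frac{Cd}{\max\{\delta,|Y|\}}.
\]
Integrating first in $Y$ and using~\eqref{eq:moments}, we obtain
\[
\iint\bigl(2|R||\nabla u|+|R|^2\bigr)\le C\int_{\delta\ge d}\frac{d^2}\delta\,dX=O(d^2\log n).
\]
As $0\le\chi\le1$, it follows from~\eqref{eq:total} that $\iint|\nabla W|^2\le ncd^2+O(d^2\log n)$.

\smallskip\noindent\emph{The terms containing $\kappa$.}
For $Y<0$ we have $|\nabla W|\le|\nabla u|+Ce^{-|Y|/d}$ and
\[
(W_X+\kappa YW_Y)^2-W_X^2\le(|\kappa Y|+\kappa^2Y^2)|\nabla W|^2.
\]
By Lemma~\ref{lem:kappa} and~\eqref{eq:moments}, the integral of the right side is at most
\[
C\int_{\delta\ge d}\Bigl(\frac{d^2}\delta+\frac{d^3}{\delta^2}\Bigr)dX=O(d^2\log n).
\]

\smallskip
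Altogether, $2\pi L(K)\ge2\pi J(w)\ge ncd^2-O(d^2\log n)$. Since $ncd^2/(2\pi)=\eta^2(\log4)/n$, the proposition follows.
\end{proof}

\subsection{The asymptotic expansion}

\begin{proof}[Proof of Theorem~\ref{thr:free}]
Only~\eqref{eq:main} remains after Section~\ref{sec:equal}. Propositions~\ref{prop:upper} and~\ref{prop:lower} show that, uniformly in $h>0$,
\begin{equation}\label{eq:gamma}
\log\Gamma_n(e^h)=2\log\cosh\frac h2-\eta(h)^2\nu^2+O\Bigl(\frac{\log n}{n^2}\Bigr).
\end{equation}
Take $h=\log\mu_n(1)$. The left side vanishes by Corollary~\ref{cor:gamma}, and $h\le\log\rho_n(1)=O(\nu)$ by~\eqref{eq:bench}. We have
\[
2\log\cosh\frac h2=\frac{h^2}4+O(h^4),\qquad
\eta(h)=1-\frac h\pi+O(h^3).
\]
So~\eqref{eq:gamma} gives $h^2=4\nu^2\eta(h)^2\bigl(1+O(n^{-1}\log n)\bigr)$. Taking square roots,
\[
h=2\nu\Bigl(1-\frac h\pi\Bigr)+O\Bigl(\frac{\log n}{n^{3/2}}\Bigr)
=2\nu-\frac4\pi\nu^2+O\Bigl(\frac{\log n}{n^{3/2}}\Bigr).\qedhere
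\]
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:kappa} and~\ref{lem:profile}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
By symmetry we may assume that $X_0<X\le\pi$, so that $\delta=X-X_0$. Put $s=\sin(X/2)$ and $s_0=\sin(X_0/2)$. Differentiating~\eqref{eq:X} gives $E^2=1-s_0^2/s^2$. Hence
\[
2\kappa=\frac{s_0^2\cos(X/2)}{s(s+s_0)(s-s_0)}\ge0.
\]
By concavity of the sine, $s-s_0\ge\frac12\delta\cos(X/2)$. Also $s(s+s_0)\ge2s_0^2$. Therefore $2\kappa\le1/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
By scaling we may take $d=1$. Write $v=v_1$ and $\zeta=e^{2\pi(Y+iX)}$. Locally, $G_{[0,1]}$ is the real part of a primitive of $1/\sqrt{\zeta(\zeta-1)}$. For $Y<0$ this gives
\[
|\nabla v|=\Bigl|\frac\zeta{1-\zeta}\Bigr|^{1/2}\le\bigl(e^{2\pi|Y|}-1\bigr)^{-1/2}.
\]
For $Y>0$, since the Taylor coefficients of $(1-x)^{-1/2}$ are positive,
\[
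|\nabla v|=\bigl|(1-1/\zeta)^{-1/2}-1\bigr|\le\bigl(1-e^{-2\pi Y}\bigr)^{-1/2}-1.
\]
Both expressions are at most $C|Y|^{-1/2}e^{-|Y|}$. The second bound of the lemma follows by integrating in $Y$, because $v\to0$ as $Y\to-\infty$ and $v\to c$ as $Y\to+\infty$.

Finally, $v_X$ is harmonic on the whole strip $0<X<1$. On $\frac18\le X\le\frac78$ it is $O(e^{-|Y|})$, by the first bound for $|Y|\ge1$ and by compactness for $|Y|\le1$. Interior estimates then give $v_{XX}=O(e^{-|Y|})$ on $\frac14\le X\le\frac34$. By symmetry $v_X=0$ on $X=\frac12$, and the third bound follows.
\end{proof}

\end{document}
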